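\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Sobolev spaces on p.c.f. self-similar sets: a short proof]{Sobolev spaces on p.c.f. self-similar sets: A short proof of the theorems of Cao and Qiu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cao and Qiu on the spaces $H^\sigma(K)$ and $H^\sigma_0(K)$ over a p.c.f. self-similar set. First, we show that $H^\sigma_0(K)$ consists of the functions whose boundary tangents vanish. The argument rescales a cut-off function towards the boundary and takes a weak limit, so it treats critical and non-critical orders alike. Second, we obtain the interpolation theorems for $\sigma\geq0$ from the same cut-off and the Gauss--Green formula. Last, we pass to $\sigma\in\mathbb{R}$ by Wolff's reiteration theorem. Boundary points may have several addresses throughout.
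\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Kigami's Laplacian \cite{Ki} makes a p.c.f. self-similar set $K$ into a domain with a finite boundary $V_0$. The associated Sobolev spaces were introduced by R.S. Strichartz \cite{S2}. See \cite{S1,RS} for tangents of functions at vertices, and \cite{RST,RS} for test functions and distributions.

For a smooth bounded domain $\Omega\subset\mathbb{R}^n$, J.L. Lions and E. Magenes \cite{LM} proved that the closure $H^\sigma_0(\Omega)$ of the test functions is described by the vanishing of the normal derivatives of order less than $\sigma-\frac12$. They also showed that the orders in $\frac12+\mathbb{Z}_+$ are exceptional for interpolation. S. Cao and H. Qiu \cite{CQ} established the fractal counterpart of this theory. The Euclidean proofs are not available there, since multiplication destroys smoothness \cite{BST}, and since a tangent carries more information than the data used to glue functions.

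The purpose of this paper is to prove their results by a shorter route. As in \cite{CQ}, $K$ carries a regular harmonic structure and the self-similar measure adapted to the resistance metric. We write $\cP$ for the set of addresses of $V_0$, and $d_S$ for the spectral dimension. The spaces are defined in Section 2, and the tangents $T^{(\sigma)}_\omega$ and the discrete set of critical orders in Definition \ref{deftan}. The central result is the following.

\begin{thm}\label{thmA}
Let $\sigma\geq0$. The tangent maps $T^{(\sigma)}_\omega$ are well defined and bounded on $H^\sigma(K)$, and
\[H^\sigma_0(K)=\big\{f\in H^\sigma(K):T^{(\sigma)}_\omega f=0\text{ for all }\omega\in\cP\big\}.\]
For $\sigma\leq d_S/2$ this space is all of $H^\sigma(K)$.
\end{thm}

The other two results concern complex interpolation, and involve the Lions--Magenes spaces $H^\sigma_{00}(K)$. Put $\sigma_\theta=(1-\theta)\sigma+\theta\sigma'$.

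\begin{thm}\label{thmB}
Let $\sigma>\sigma'\geq0$. Then
\begin{align*}
[H^\sigma(K),H^{\sigma'}(K)]_\theta&=H^{\sigma_\theta}(K),&&0\leq\theta\leq1,\\
[H_{00}^\sigma(K),H_{00}^{\sigma'}(K)]_\theta&=H_{00}^{\sigma_\theta}(K),&&0\leq\theta\leq1,\\
[H_0^\sigma(K),H_0^{\sigma'}(K)]_\theta&=H_{00}^{\sigma_\theta}(K),&&0<\theta<1.
\end{align*}
For $s\geq0$ we have $H^s_{00}(K)\subset H^s_0(K)$, with equality exactly when $s$ is not critical.
\end{thm}

\begin{thm}\label{thmC}
Let $\sigma>\sigma'$ be real and $0<\theta<1$. Then
\[[H^\sigma(K),H^{\sigma'}(K)]_\theta=\begin{cases}H^{\sigma_\theta}(K),&\sigma_\theta\geq0,\\ \big(H^{-\sigma_\theta}_{00}(K)\big)',&\sigma_\theta<0.\end{cases}\]
In the second case the result equals $H^{\sigma_\theta}(K)$ exactly when $-\sigma_\theta$ is not critical.
\end{thm}

Together with the remainder estimate in Theorem \ref{hardy} (a), these statements contain the six results listed as the main theorems in \cite[Section 8]{CQ}, namely Theorems 3.14, 4.2, 5.4, 5.6, 5.7 and 6.2 of that paper.

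The proof in \cite{CQ}, which is the only earlier one we know, rests on a splitting of each Sobolev space into a kernel and copies of sequence spaces, by means of pretangents and recovering maps. Critical orders are handled by computing closures and interpolation spaces of the sequence spaces. The proof also uses a Haar expansion from \cite{CQ1}, the Borel theorem of \cite{RST}, and, for negative orders, a specially built orthogonal projection that preserves smoothness. It is written out when each boundary point has one address, and sketched in general.

None of these tools is needed here. In particular, we neither use nor reprove the splitting. Three observations take their place.

Firstly, a closed subspace is weakly closed. Hence $f\in H^\sigma_0(K)$ as soon as $f$ is congruent modulo $H^\sigma_0(K)$ to a \emph{bounded} sequence that concentrates at $V_0$. For an eigenfunction of the dilation at a boundary point, rescaling gives such a sequence, also at the critical order. Generalized eigenfunctions follow by induction.

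Secondly, the Gauss--Green formula shows that the Laplacians of functions living at different scales are almost orthogonal. This gives the first identity of Theorem \ref{thmB} with no reference to tangents.

Lastly, $H^\sigma_{00}(K)=H^\sigma(K)$ for small $\sigma>0$. So the negative and the positive scales overlap, and a general theorem of T. Wolff \cite{W} joins them.

Several ingredients are borrowed, although we prove them in the form needed. The linear recursion in Proposition \ref{tangent} is that of \cite[Lemma 3.5]{CQ}. Cutting off by matching jets on neighbouring cells is done in \cite{RST,CQ}; see also the splines of \cite{SU}. The construction of test functions in Lemma \ref{smooth} is a Mittag-Leffler argument, modelled on K. Schm\"udgen's theorem on powers of symmetric operators with a finite deficiency index \cite{Sch}. Weak limits of cut-offs are a familiar device in Euclidean spaces. So are Hardy inequalities and Wolff's theorem in interpolation with boundary conditions; see \cite{BE,Ro}. The results we quote without proof are textbook facts on the Laplacian and abstract interpolation theory, all stated in Section 2.

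Section 3 constructs the tangents, and Section 4 completes the proof of Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections 5 and 6.

\section{Preliminaries}

Functions are complex valued, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2=L^2(K,\mu)$. Constants in $\lesssim$ and $\asymp$ never depend on the scale or on the cell. Equal spaces have equivalent norms, by the closed graph theorem.

\subsection{Cells and the resistance metric}
We follow \cite{Ki}. Let $K$ be a connected p.c.f. self-similar set generated by injective contractions $F_i$, with coding map $\pi$, post critical set $\cP$ and boundary $V_0=\pi(\cP)$. For a word $u=u_1\cdots u_m$ put $F_u=F_{u_1}\circ\cdots\circ F_{u_m}$ and $K_u=F_uK$. Recall that $\pi^{-1}(V_0)=\cP$ and $F_u^{-1}(V_0)\subset V_0$.

For each $\omega\in\cP$ we fix any representation $\omega=\tau\dot w=\tau ww\cdots$, and write $\omega(n)=\tau w^n$. A property holds \textit{near $\omega$} if it holds on $K_{\omega(n)}$ for some $n$. A function vanishes in a neighbourhood of $V_0$ if and only if it vanishes near every $\omega\in\cP$.

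Fix a regular harmonic structure with weights $0<r_i<1$, energy $\cE$ and resistance metric $R$. Then $\cE(f)=\sum_ir_i^{-1}\cE(f\circ F_i)$, $|f(x)-f(y)|^2\leq R(x,y)\cE(f)$, and $K_u$ has $R$-diameter $\lesssim r_u=r_{u_1}\cdots r_{u_m}$. Let $\mu$ be the self-similar probability measure with weights $\mu_i=r_i^{d_H}$; this is the standing assumption (\textbf{A2}) of \cite{CQ}. Put
\[\delta=\frac{d_S}2=\frac{d_H}{1+d_H}\in(0,1),\qquad t_u=(r_u\mu_u)^{1/2},\qquad\rho(x)=R(x,V_0)^{(1+d_H)/2},\]
so that $\mu_u=t_u^{2\delta}$ and $r_u=t_u^{2-2\delta}$.

For $0<t\leq1$, let $\Lambda(t)$ be the set of words $u$ such that $t_u\leq t$ and no proper prefix of $u$ has this property. Then $t_u\asymp t$ on $\Lambda(t)$. By a \textit{partition} we mean some $\Lambda(t)$, or the set of all words of a given length. Its \textit{vertices} are the points of the sets $F_uV_0$, and two of its cells meet only in common vertices. The cells that meet $V_0$ are those indexed by prefixes of elements of $\cP$, so there are at most $\#\cP$ of them.

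For $V\subset V_0$, let $B_t(V)$ be the union of the cells of $\Lambda(t)$ meeting $V$, which is a neighbourhood of $V$. Let $B_t^*(V)$ be the union of those meeting $B_t(V)$. We omit $V$ when $V=V_0$.

\begin{lemma}\label{geom}
We have $\rho\lesssim t$ on $B_t^*$, $\rho\gtrsim t$ outside $B_t$, and $\mu(B_t^*)\lesssim t^{2\delta}$.
\end{lemma}
\textit{Proof.} The first claim follows from the bound on diameters. Let $\psi$ be harmonic on each cell of $\Lambda(t)$, equal to $1$ on $V_0$ and to $0$ at the other vertices. It vanishes outside $B_t$ and $\cE(\psi)\lesssim t^{-2/(1+d_H)}$, which gives the second claim. Hence $B_t^*\subset B_{Ct}$ for some $C$ and all small $t$, and the third follows.\hfill$\square$

\subsection{The Laplacian and Sobolev spaces}
For $f\in dom\,\cE$ and $v\in L^2$, $\Delta f=v$ means that $\cE(f,g)=-\langle v,g\rangle$ for all $g\in dom\,\cE$ vanishing on $V_0$. From now on we drop $K$ from the names of the spaces.

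\begin{definition}
(a). For $k\in\mathbb{Z}_+$, $H^{2k}$ is the domain of $\Delta^k$, with $\|f\|_{H^{2k}}^2=\sum_{j\leq k}\|\Delta^jf\|^2$. For $0<\theta<1$, $H^{2k+2\theta}=[H^{2k},H^{2k+2}]_\theta$.

(b). $\cD$ is the space of functions in $\bigcap_kH^{2k}$ that vanish in a neighbourhood of $V_0$. For $\sigma\geq0$, $H^\sigma_0$ is its closure in $H^\sigma$, and $H^{-\sigma}=(H_0^\sigma)'$. Duals consist of conjugate linear functionals, so that $L^2$ embeds linearly in them.

(c). For $\sigma\geq0$, $H^\sigma_{00}=\{f\in H^\sigma:\rho^{-\sigma}f\in L^2\}$, with $\|f\|^2_{H^\sigma_{00}}=\|f\|_{H^\sigma}^2+\|\rho^{-\sigma}f\|^2$.
\end{definition}

The space $H^2$ embeds in $C(K)$, the normal derivatives $\partial_\nu f(p)$, $p\in V_0$, are bounded functionals on it, and the Gauss--Green formula holds:
\begin{equation}\label{GG}
\cE(f,g)=-\langle\Delta f,g\rangle+\sum_{p\in V_0}\partial_\nu f(p)\overline{g(p)},\qquad f\in H^2,\ g\in dom\,\cE.
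\end{equation}
Let $G$ be the inverse of the Dirichlet Laplacian, a bounded, injective, self-adjoint operator on $L^2$. Let $\cH_{j-1}=\ker\Delta^j$, which has dimension $j\#V_0$. For $s\geq0$,
\begin{equation}\label{shift}
(v,h)\mapsto G^jv+h\quad\text{is an isomorphism}\quad H^s\times\cH_{j-1}\to H^{s+2j}.
\end{equation}
This is immediate for even $s$, and follows by interpolation for the others. In particular $\|f\|_{H^{2k}}\asymp\|f\|+\|\Delta^kf\|$. Since $G$ has dense range, it also follows that $H^\sigma$ is dense in $H^{\sigma'}$ for $\sigma>\sigma'\geq0$.

Put $A_uf=f\circ F_u$, and let $Z_uf$ be $f\circ F_u^{-1}$ on $K_u$ and $0$ elsewhere. Then
\begin{equation}\label{scale}
\Delta A_uf=t_u^2A_u\Delta f,\qquad\|A_uf\|=t_u^{-\delta}\|f\|_{L^2(K_u)}.
\end{equation}
Applying (\ref{GG}) on each cell of a partition $\Lambda$ gives the usual matching rule.\vspace{0.1cm}

\noindent(\textbf{M}) \textit{Let $f_u\in H^{2k}$ for $u\in\Lambda$. Then $f=\sum_uZ_uf_u$, defined almost everywhere, is in $H^{2k}$ if and only if the following holds at every vertex $x$ and for every $i<k$. As $K_u$ runs over the cells containing $x$, the numbers $t_u^{-2i}\Delta^if_u(F_u^{-1}x)$ agree and, unless $x\in V_0$,
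\[\sum_ur_u^{-1}t_u^{-2i}\partial_\nu\Delta^if_u(F_u^{-1}x)=0.\]
For $x\in V_0$ this sum is $\partial_\nu\Delta^if(x)$.}

\subsection{Facts from functional analysis}
Let $X_1\subset X_0$ be Hilbert spaces, with a dense continuous embedding. For the next two facts see \cite[Chapter 1]{LM}, \cite[Chapter 3]{BL} and \cite{CHM}.\vspace{0.1cm}

\noindent(\textbf{I1}) \textit{The pair extends to a scale $X_s$, $s\in\mathbb{R}$, of densely nested Hilbert spaces with $[X_a,X_b]_\theta=X_{(1-\theta)a+\theta b}$. If $X_0$ is identified with its dual, then $X_{-s}=X_s'$. Also $[X_0',X_1']_\theta=[X_0,X_1]_\theta'$.}\vspace{0.1cm}

\noindent(\textbf{I2}) \textit{Let $0<\theta,b<1$ and $\cK(t,f;X_0,X_1)=\inf_{g\in X_1}(\|f-g\|_{X_0}+t\|g\|_{X_1})$. Then $X_\theta$ is the set of $f\in X_0$ with $\{b^{-n\theta}\cK(b^n,f;X_0,X_1)\}_{n\geq0}\in l^2$, with equivalent norms. Each $f\in X_\theta$ is the sum in $X_0$ of a series $\sum_{n\geq0}f_n$ with $\{b^{-n\theta}(\|f_n\|_{X_0}+b^n\|f_n\|_{X_1})\}_{n\geq0}\in l^2$.}\vspace{0.1cm}

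The following case of Wolff's theorem \cite{W} is used only in Section 6.\vspace{0.1cm}

\noindent(\textbf{I3}) \textit{Let $Y_1\supset Y_2\supset Y_3\supset Y_4$ be densely nested Hilbert spaces and $s_1<s_2<s_3<s_4$. If $Y_j=[Y_i,Y_l]_{(s_j-s_i)/(s_l-s_i)}$ for $(i,j,l)=(1,2,3)$ and $(2,3,4)$, then the same holds for $(1,2,4)$ and $(1,3,4)$.}\vspace{0.1cm}

We also need an elementary remark.\vspace{0.1cm}

\noindent(\textbf{L}) \textit{Let $D$ be a dense subspace of a Banach space $X$, and $T$ a bounded operator of finite rank defined on $X$. Then each $x\in X$ is a limit of elements $y\in D$ with $Ty=Tx$.}\vspace{0.1cm}

Indeed $TD=TX$, so any approximating sequence can be corrected by a linear right inverse of $T$ with values in $D$.

\section{Boundary behavior in $H^\sigma(K)$}

\subsection{A scaling lemma}
For $k\geq1$ and $0<t\leq1$, we measure $f\in H^{2k}$ at scale $t$ by
\[N_{k,t}(f)=\|f\|+t^{2k}\|\Delta^kf\|.\]

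\begin{lemma}\label{scaling}
(a). $\|f\|_{H^\sigma}\lesssim t^{-\sigma}N_{k,t}(f)$ for $0\leq\sigma\leq2k$.

(b). $\|f\|_\infty\lesssim t^{-\delta}N_{k,t}(f)$, and $|\partial_\nu f(p)|\lesssim t^{\delta-2}N_{k,t}(f)$ for $p\in V_0$.

(c). $H^\sigma$ embeds continuously in $C(K)$ for $\sigma>\delta$.
\end{lemma}
\textit{Proof.} By (\ref{scale}), for $u\in\Lambda(t)$,
\begin{equation}\label{cell}
t^\delta\|A_uf\|_{H^{2k}}\asymp\|f\|_{L^2(K_u)}+t^{2k}\|\Delta^kf\|_{L^2(K_u)}.
\end{equation}
The left side dominates $t^{2j}\|\Delta^jf\|_{L^2(K_u)}$ for $j\leq k$. Summing squares gives (a) for even $\sigma$, and the interpolation inequality gives the rest.

The norm $\|A_uf\|_{H^{2k}}$ also dominates the supremum and the normal derivatives of $A_uf$. This gives (b), by the last sentence of (\textbf{M}) and $r_u^{-1}\asymp t^{2\delta-2}$.

For (c) we may assume $\sigma<2$. By (\textbf{I2}), $f\in H^\sigma$ is a sum $\sum f_n$ with $N_{1,2^{-n}}(f_n)=O(2^{-n\sigma})$. The series converges uniformly by (b), and the embedding has closed graph.\hfill$\square$

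\subsection{Construction of tangents}
Fix $\sigma\geq0$ and $\omega=\tau\dot w\in\cP$, and write
\[A=A_w,\qquad\alpha=\alpha_\omega=t_w^{\sigma-\delta}=r_w^{\sigma/2}\mu_w^{(\sigma-1)/2}.\]
Note that $A_{\omega(n)}=A^nA_\tau$. Eigenvalues of $A$ always refer to its action on $\bigcup_j\cH_j$. As $\Delta^jA=t_w^{2j}A\Delta^j$ and $A$ does not increase the supremum norm,
\begin{equation}\label{eig}
\text{generalized eigenfunctions with $|\lambda|>t_w^{2j}$ lie in $\cH_{j-1}$.}
\end{equation}
So the sum $E$ of the generalized eigenspaces with $|\lambda|>\alpha$ has finite dimension. For $\sigma\leq\delta$ it is $\{0\}$, and we put $\beta=\infty$. Otherwise it contains the constants, and we let $\beta>\alpha$ be the least modulus of an eigenvalue on $E$.

\begin{definition}[{\cite{CQ}}]\label{deftan}
(a). For $\sigma>\delta$, the tangent $T^{(\sigma)}_\omega f$ is the element $h\in E$ with $\|A^n(A_\tau f-h)\|_\infty=o(\beta^n)$. For $\sigma\leq\delta$, $T^{(\sigma)}_\omega=0$.

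(b). The order $\sigma$ is critical for $\omega$ if $\alpha$ is the modulus of an eigenvalue of $A$. It is critical if it is critical for some $\omega\in\cP$.
\end{definition}

By (\ref{eig}), the critical orders form a locally finite subset of $[\delta,\infty)$. Tangents are unique, because
\begin{equation}\label{unique}
h\in E\ \text{ and }\ \|A^nh\|=o(\beta^n)\quad\Longrightarrow\quad h=0.
\end{equation}
Indeed, a polynomial in $A$ would take a nonzero such $h$ to an eigenfunction in $E$ with the same decay.

\begin{proposition}\label{tangent}
Let $2k\geq\sigma$, and let $P$ be the orthogonal projection of $L^2$ onto $\cH_{k-1}$. Let $X=L^2$; if $\sigma>\delta$, we also allow $X=C(K)$. For $f\in H^\sigma$ put $e_n=(I-P)A_{\omega(n)}f$.

(a). $\|e_n\|_X\lesssim\alpha^n\|f\|_{H^\sigma}$.

(b). The tangent $h=T^{(\sigma)}_\omega f$ exists, and $\|h\|\lesssim\|f\|_{H^\sigma}$.

(c). If $\alpha<\gamma<\beta$, or if $\gamma=\alpha$ and $\sigma$ is not critical for $\omega$, then
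\[\sum_{n\geq0}\gamma^{-2n}\|A^n(A_\tau f-h)\|_X^2\lesssim\|f\|^2+\sum_{n\geq0}\gamma^{-2n}\|e_n\|_X^2.\]
\end{proposition}
\textit{Proof.} For $0\leq j\leq k$, the operator $I-P$ is bounded on $H^{2j}$ and kills $\cH_{j-1}$. By (\ref{shift}) and (\ref{scale}),
\[\|(I-P)A_ug\|_{H^{2j}}\lesssim\|\Delta^jA_ug\|\leq t_u^{2j-\delta}\|g\|_{H^{2j}},\qquad g\in H^{2j}.\]
Interpolation between consecutive values of $j$ and the embedding $H^\sigma\subset X$ give (a).

Put $d_0=PA_\tau f$ and $d_{n+1}=PAe_n$. Since $A$ preserves $\cH_{k-1}$, we have $PA_{\omega(n+1)}f=APA_{\omega(n)}f+d_{n+1}$, and so $PA_{\omega(n)}f=\sum_{m\leq n}A^{n-m}d_m$. By (\ref{eig}), $E\subset\cH_{k-1}$. Let $\Pi$ be the spectral projection of $A|_{\cH_{k-1}}$ onto $E$, where $A$ is invertible, and set
\[h=\sum_{m\geq0}A^{-m}\Pi d_m.\]
By (a) and $\alpha<\beta$, the series converges and $\|h\|\lesssim\|f\|_{H^\sigma}$. Moreover
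\[A^n(A_\tau f-h)=e_n+\sum_{m\leq n}A^{n-m}(I-\Pi)d_m-\sum_{m>n}A^{n-m}\Pi d_m.\]
For $\gamma$ as in (c), the operators $\gamma^{-i}A^i(I-\Pi)$ and $\gamma^iA^{-i}\Pi$ on $\cH_{k-1}$ decay geometrically as $i\to\infty$. Young's inequality for convolutions therefore gives the estimate in (c) for this $h$. When $\alpha<\gamma<\beta$ its right side is finite by (a), so $h$ is the tangent.\hfill$\square$

\section{The spaces $H^\sigma_0(K)$}

\subsection{Two lemmas}
The \textit{jet} of $f\in H^{2k}$ at $p\in V_0$ is $\big(\Delta^if(p),\partial_\nu\Delta^if(p)\big)_{i<k}$. Let $J:H^{2k}\to\mathbb{C}^{2k\#V_0}$ list all the jets, and let $M_k=\ker J$, with $M_0=L^2$. If $f\in M_k$, then $f=G^k\Delta^kf$, and $\Delta^kf\perp\cH_{k-1}$ by (\ref{GG}). So $M_k$ is contained in $G^k(\cH_{k-1}^\perp)$, whose codimension in $H^{2k}$ is $2k\#V_0$ by (\ref{shift}). Counting dimensions,
\begin{equation}\label{jets}
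J\text{ is onto},\qquad M_k=G^k(\cH_{k-1}^\perp).
\end{equation}

\begin{lemma}\label{cut}
Let $k\geq1$, $V\subset V_0$ and $0<t\leq1$. There is a linear map $C_t$ on $H^{2k}$ such that $C_tf=f$ on $B_t(V)$, $C_tf=0$ outside $B^*_t(V)$, and
\[N_{k,t}(C_tf)\lesssim\|f\|_{L^2(B_t^*(V))}+t^{2k}\|\Delta^kf\|.\]
\end{lemma}
\textit{Proof.} Let $u\in\Lambda(t)$. If $K_u$ meets $V$, put $f_u=A_uf$. Otherwise, keep the jets of $A_uf$ at those $p\in V_0$ with $F_up\in B_t(V)$, replace the others by $0$, and let $f_u$ be the image of these data under a fixed linear right inverse of $J$. At each vertex, either all the jets of $f$ have been kept or all have been replaced by $0$. So $C_tf=\sum_uZ_uf_u$ is in $H^{2k}$ by (\textbf{M}). We have $\|f_u\|_{H^{2k}}\lesssim\|A_uf\|_{H^{2k}}$, and $f_u=0$ unless $K_u$ meets $B_t(V)$. Now sum the squares of (\ref{cell}).\hfill$\square$

\begin{lemma}\label{smooth}
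Let $k\geq0$. If $f\in H^{2k}$ vanishes in a neighbourhood of $V_0$, then $f\in H^{2k}_0$. In particular, $\cD$ is dense in $L^2$.
\end{lemma}
\textit{Proof.} We first show that $M_\infty=\bigcap_iM_i$ is dense in $L^2$. If $v\perp M_1$, then $Gv\in\cH_0$ by (\ref{jets}), so $v=\Delta Gv=0$. Thus $M_1$ is dense in $L^2$. By (\textbf{L}) and (\ref{jets}), $M_{i+1}=G^i(M_1\cap\cH_{i-1}^\perp)$ is dense in $M_i$ for the norm of $H^{2i}$. Given $v_0\in L^2$ and $\varepsilon>0$, choose successively $v_{i+1}\in M_{i+1}$ with $\|v_{i+1}-v_i\|_{H^{2i}}<2^{-i-1}\varepsilon$. The sequence converges in every $M_i$, and its limit is within $\varepsilon$ of $v_0$.

Now take a partition such that $f=0$ on the cells meeting $V_0$. For each other cell $K_u$, use (\textbf{L}) to choose $\varphi_u\in M_\infty$ such that $\varphi_u-\Delta^kA_uf$ is small in $L^2$ and orthogonal to $\cH_{k-1}$. By (\ref{jets}) and (\textbf{M}),
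\[g=f+\sum_uZ_uG^k(\varphi_u-\Delta^kA_uf)\]
lies in $H^{2k}$, and it is as close to $f$ there as we wish. It vanishes in a neighbourhood of $V_0$, and $\Delta^kg=\sum_ut_u^{-2k}Z_u\varphi_u$ lies in every $H^{2i}$ by (\textbf{M}). Hence $g\in\cD$.\hfill$\square$

\subsection{Proof of Theorem \ref{thmA}}
The tangent maps are bounded by Proposition \ref{tangent} and vanish on $\cD$, so they vanish on $H^\sigma_0$. For the converse, fix $k$ with $2k\geq\sigma+2$. We use the following criterion.\vspace{0.1cm}

\noindent($*$) \textit{Let $0<s\leq2k$ and $f\in H^s$. Suppose that, for a sequence of scales $t\to0$, there are $g_t\in H^{2k}$ with $f-g_t\in H^s_0$ and $N_{k,t}(g_t)=O(t^s)$. Then $f\in H^s_0$.}\vspace{0.1cm}

Indeed, $g_t$ is bounded in $H^s$ by Lemma \ref{scaling} (a), and tends to $0$ in $L^2$. So it tends to $0$ weakly in $H^s$, and $H^s_0$ is weakly closed.\vspace{0.1cm}

\textit{Step 1: The case $\sigma\leq\delta$.} Let $f\in H^{2k}$, and take $C_t$ with $V=V_0$. Then $f-C_tf\in H_0^\delta$ by Lemma \ref{smooth}. Since $f$ is bounded, Lemmas \ref{geom} and \ref{cut} give $N_{k,t}(C_tf)=O(t^\delta)$. By ($*$), $f\in H^\delta_0$. Hence $\cD$ is dense in $H^\delta$, and so in $H^\sigma$ for $\sigma\leq\delta$.\vspace{0.1cm}

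\textit{Step 2: Reduction to multiharmonic functions.} Let $\sigma>\delta$, and choose $j\geq1$ with $2j-2+\delta<\sigma\leq2j+\delta$. By Step 1 and (\ref{shift}), the space
\[D_j=G^j\cD+\cH_{j-1}\]
is dense in $H^{2j+\delta}$, hence in $H^\sigma$. By (\textbf{L}), it suffices to show that each $f\in D_j$ with vanishing tangents lies in $H^\sigma_0$.

For $\omega=\tau\dot w\in\cP$, let $Y_\omega$ be the sum of the generalized eigenspaces of $A=A_w$ in $\cH_{j-1}$ with $0\leq|\lambda|\leq\alpha$. Since $\Delta^jf\in\cD$, we have $A_{\omega(n)}f\in\cH_{j-1}$ for large $n$. As the tangent vanishes, (\ref{unique}) shows that the component of this function in $E$ is zero. Thus
\begin{equation}\label{inY}
A_{\omega(n)}f\in Y_\omega\quad\text{for all large }n.
\end{equation}

\textit{Step 3: Rescaling.} Fix $\omega$, and let $q=\pi(\dot w)\in V_0$ be the fixed point of $F_w$. Each $h\in Y_\omega$ satisfies $\Delta^ih(q)=0$ for all $i$. This is clear for $i\geq j$. For $i<j$ we have $t_w^{2i}>\alpha$, so $\Delta^ih(q)=t_w^{-2in}(\Delta^iA^nh)(q)\to0$ as $n\to\infty$.

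Let $\chi$ be the map of Lemma \ref{cut} for $V=\{q\}$, at a fixed scale so small that $B_t^*(V)$ contains no other point of $V_0$. We consider only $n$ so large that $\omega(n)$ is a prefix of no other element of $\cP$, and put
\[S_{\omega,n}h=Z_{\omega(n)}\chi h,\qquad h\in Y_\omega.\]
The only entries of the jets of $\chi h$ that can be nonzero are normal derivatives at $q$. Rule (\textbf{M}) puts no condition on them, as $F_{\omega(n)}q=\pi(\omega)\in V_0$. Hence $S_{\omega,n}h\in H^{2k}$. This function equals $h\circ F_{\omega(n)}^{-1}$ near $\omega$, and vanishes near the other elements of $\cP$. Writing $\equiv$ for congruence modulo $H^\sigma_0$, we get from Lemma \ref{smooth} that
\begin{equation}\label{cong}
S_{\omega,n}h\equiv S_{\omega,n+1}Ah.
\end{equation}

We claim that $S_{\omega,n}h\equiv0$ for all $h\in Y_\omega$ and all $n$ considered. By induction along a basis in which $A|_{Y_\omega}$ is triangular, we may assume the claim for $(A-\lambda)h$, for some $|\lambda|\leq\alpha$. Then (\ref{cong}) gives
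\[S_{\omega,n}h\equiv\lambda S_{\omega,n+1}h\equiv\cdots\equiv\lambda^mS_{\omega,n+m}h.\]
At the scale $t=t_{\omega(n+m)}=t_{\omega(n)}t_w^m$ we have $|\lambda|^m\leq\alpha^m=O(t^{\sigma-\delta})$ as $m\to\infty$. So, by (\ref{scale}),
\[N_{k,t}(\lambda^mS_{\omega,n+m}h)=|\lambda|^mt^\delta N_{k,1}(\chi h)=O(t^\sigma),\]
and ($*$) proves the claim.

Finally, let $f$ be as in Step 2, and take $n$ large in (\ref{inY}). The function $f-\sum_{\omega\in\cP}S_{\omega,n}A_{\omega(n)}f$ is in $H^{2k}$ and vanishes near every $\omega\in\cP$. By Lemma \ref{smooth} and the claim, $f\in H^\sigma_0$.\hfill$\square$

\section{Interpolation: $\sigma\geq0$}
Theorem \ref{thmB} is the union of the four theorems of this section.

\begin{theorem}\label{stable}
For $0<\sigma<2k$, we have $H^\sigma=[L^2,H^{2k}]_{\sigma/2k}$. Hence the spaces $H^\sigma$, $\sigma\geq0$, form an interpolation scale.
\end{theorem}
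\textit{Proof.} By (\textbf{I1}) and the definition of $H^\sigma$, it suffices to prove the identity for $\sigma=2j$ with $0<j<k$. The spectral theorem gives $G^jL^2=[L^2,G^kL^2]_{j/k}$, and $\cH_{j-1}\subset H^{2k}$. So $H^{2j}\subset[L^2,H^{2k}]_{j/k}$ by (\ref{shift}).

Conversely, let $f\in[L^2,H^{2k}]_{j/k}$. By (\textbf{I2}), $f=\sum f_n$, where the numbers $a_n=4^{jn}N_{k,2^{-n}}(f_n)$ are square summable. For $m\leq n$, put $s=2^{-m}$, $t=2^{-n}$, $\varphi=\Delta^{j-1}f_n$ and $\psi=\Delta^jf_m$. Lemma \ref{scaling} (a) gives $N_{1,t}(\varphi)\lesssim t^2a_n$ and $N_{1,s}(\psi)\lesssim a_m$. By (\ref{GG}) and Lemma \ref{scaling} (b),
\begin{align*}
|\langle\Delta^jf_n,\Delta^jf_m\rangle|&\leq\|\varphi\|\,\|\Delta\psi\|+\sum_{p\in V_0}\big(|\partial_\nu\varphi(p)\psi(p)|+|\varphi(p)\partial_\nu\psi(p)|\big)\\
&\lesssim\big((t/s)^2+(t/s)^\delta+(t/s)^{2-\delta}\big)a_na_m\lesssim2^{-\delta(n-m)}a_na_m.
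\end{align*}
Therefore $\|\sum_{n\in I}\Delta^jf_n\|^2\lesssim\sum_{n\in I}a_n^2$ for every finite set $I$, and $\sum f_n$ converges in $H^{2j}$.\hfill$\square$

\begin{theorem}\label{stable00}
For $0<\sigma<2k$, we have $H_{00}^\sigma=[L^2,H_{00}^{2k}]_{\sigma/2k}$. Hence the spaces $H_{00}^\sigma$, $\sigma\geq0$, form an interpolation scale.
\end{theorem}
\textit{Proof.} The space $H^{2k}_{00}$ contains $\cD$, so it is dense in $L^2$. It embeds in $H^{2k}$ and in $L^2(\rho^{-4k}\mu)$. Interpolating these two embeddings gives $[L^2,H_{00}^{2k}]_{\sigma/2k}\subset H^\sigma_{00}$.

Conversely, let $f\in H^\sigma_{00}$ and $m_t=\min\{1,(t/\rho)^{2k}\}$. For $g\in H^{2k}$ put $\tilde g=g-C_tg$, with $V=V_0$. By Lemma \ref{geom}, $(t/\rho)^{2k}|\tilde g|\lesssim m_t|\tilde g|$, and $m_t\gtrsim1$ on $B_t^*$. Using Lemma \ref{cut}, we get
\begin{align*}
\|f-\tilde g\|+t^{2k}\|\tilde g\|_{H^{2k}_{00}}&\lesssim\|f-g\|+t^{2k}\|g\|_{H^{2k}}+N_{k,t}(C_tg)+\|m_tg\|\\
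&\lesssim\|f-g\|+t^{2k}\|g\|_{H^{2k}}+\|m_tf\|.
\end{align*}
Thus
\[\cK(t^{2k},f;L^2,H^{2k}_{00})\lesssim\cK(t^{2k},f;L^2,H^{2k})+\|m_tf\|.\]
Since $0<\sigma<2k$, we have $\sum_{n\geq0}4^{n\sigma}m_{2^{-n}}^2\lesssim\rho^{-2\sigma}$ pointwise. Now (\textbf{I2}) and Theorem \ref{stable} give $f\in[L^2,H_{00}^{2k}]_{\sigma/2k}$.\hfill$\square$

\begin{theorem}\label{hardy}
(a). Let $\sigma>0$ be non-critical for $\omega=\tau\dot w$, and let $X$ be as in Proposition \ref{tangent}. Then
\[\sum_{n\geq0}\alpha_\omega^{-2n}\|A_w^n(A_\tau f-T^{(\sigma)}_\omega f)\|_X^2\lesssim\|f\|_{H^\sigma}^2,\qquad f\in H^\sigma.\]

(b). For $\sigma\geq0$, $H^\sigma_{00}\subset H^\sigma_0$, with equality if and only if $\sigma$ is not critical.
\end{theorem}
\textit{Proof.} (a). Take $2k>\sigma$ and a small $\varepsilon>0$. Proposition \ref{tangent} (a), applied at the two orders $\sigma\pm\varepsilon$, yields
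\[\alpha_\omega^{-n}\|e_n\|_X\lesssim t_w^{-\varepsilon n}\cK(t_w^{2\varepsilon n},f;H^{\sigma-\varepsilon},H^{\sigma+\varepsilon}).\]
By (\textbf{I2}) and Theorem \ref{stable}, the right side has $l^2$ norm $\lesssim\|f\|_{H^\sigma}$. Now use Proposition \ref{tangent} (c).

(b). For $\sigma=0$ both spaces are $L^2$, so let $\sigma>0$. By Lemma \ref{geom}, $\rho\lesssim t_{\omega(n)}$ on $K_{\omega(n)}$. By the same lemma, a point $x$ with $\rho(x)>0$ small lies in $B_{C\rho(x)}$, hence in some $K_{\omega(n)}$ with $t_{\omega(n)}\asymp\rho(x)$. Therefore $\rho^{-2\sigma}\asymp1+\sum_{\omega,n}t_{\omega(n)}^{-2\sigma}1_{K_{\omega(n)}}$, and (\ref{scale}) gives
\begin{equation}\label{weight}
\|\rho^{-\sigma}f\|^2\asymp\|f\|^2+\sum_{\omega\in\cP}\sum_{n\geq0}\alpha_\omega^{-2n}\|A_{\omega(n)}f\|^2.
\end{equation}
If $f\in H^\sigma_{00}$, then $\|A_{\omega(n)}f\|=O(\alpha_\omega^n)$. So its tangents vanish by (\ref{unique}), and $f\in H^\sigma_0$ by Theorem \ref{thmA}. If $\sigma$ is not critical, the reverse inclusion follows from (a) and (\ref{weight}).

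Let $\sigma$ be critical for $\omega$, and let $j\geq0$ be the least integer with $\sigma\leq2j+\delta$. By (\ref{weight}), it suffices to find $f\in H^\sigma_0$ with $\|A_{\omega(n)}f\|\gtrsim\alpha_\omega^n$ for large $n$. We use the notation of Section 4.2, with $D_0=\cD$.

If $\sigma<2j+\delta$, take an eigenfunction $h$ of $A_w$ with $|\lambda|=\alpha_\omega$. It lies in $Y_\omega$ by (\ref{eig}). For a fixed large $m$, the function $f=S_{\omega,m}h$ is in $H^\sigma_0$ by Step 3, and $A_{\omega(n)}f=\lambda^{n-m}h$ for large $n$.

If $\sigma=2j+\delta$, use (\textbf{L}) to choose $g\in D_j$ with the same tangents as $G^j1$. Then $f=G^j1-g\in H^\sigma_0$, and $\Delta^jf=1$ near $\omega$. For large $n$, $A_{\omega(n)}f$ lies in the finite dimensional space $\cH_j$, so $\|A_{\omega(n)}f\|\gtrsim\|\Delta^jA_{\omega(n)}f\|\asymp t_w^{2jn}=\alpha_\omega^n$.\hfill$\square$

\begin{theorem}\label{int0}
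For $\sigma>\sigma'\geq0$ and $0<\theta<1$, we have $[H^\sigma_0,H^{\sigma'}_0]_\theta=H^{\sigma_\theta}_{00}$.
\end{theorem}
\textit{Proof.} The left side contains $H^{\sigma_\theta}_{00}$ by Theorems \ref{stable00} and \ref{hardy} (b). It embeds in $H^{\sigma_\theta}$ by Theorem \ref{stable}, and $\cD$ is dense in it, so it is contained in $H^{\sigma_\theta}_0$. This proves the identity when $\sigma_\theta$ is not critical. In general, choose $0<\theta_1<\theta<\theta_2<1$ with $\sigma_{\theta_1}$ and $\sigma_{\theta_2}$ not critical, and reiterate using (\textbf{I1}) and Theorem \ref{stable00}.\hfill$\square$

\section{Interpolation: $\sigma\in\mathbb{R}$}

\textit{Proof of Theorem \ref{thmC}.} For $\sigma'\geq0$ the identity is Theorem \ref{stable}. For $\sigma\leq0$ it is the dual of Theorem \ref{int0}.

Let $\sigma'=-s<0<\sigma$, and choose $0<\varepsilon<\min\{\delta,s,\sigma\}$. As $\varepsilon$ is not critical, Theorems \ref{int0}, \ref{hardy} (b) and \ref{thmA} give
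\[[L^2,H^s_0]_{\varepsilon/s}=H^\varepsilon_{00}=H_0^\varepsilon=H^\varepsilon.\]
So $H^{-s}$, $L^2$ and $H^\varepsilon$ belong to the scale that (\textbf{I1}) attaches to the pair $H^s_0\subset L^2$. Together with Theorem \ref{stable}, this gives
\[L^2=[H^{-s},H^\varepsilon]_{s/(s+\varepsilon)},\qquad H^\varepsilon=[L^2,H^\sigma]_{\varepsilon/\sigma}.\]
By (\textbf{I3}), $L^2=[H^{-s},H^\sigma]_{s/(s+\sigma)}$. Reiteration now reduces the identity to the pairs $(H^\sigma,L^2)$ and $(L^2,H^{-s})$, which have been treated.

Finally, for $a>0$ the embedding $H^a_{00}\subset H^a_0$ has dense range. Its adjoint $H^{-a}\to(H^a_{00})'$ is therefore onto if and only if $H^a_{00}=H^a_0$. By Theorem \ref{hardy} (b), this happens if and only if $a$ is not critical.\hfill$\square$

\end{document}
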